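# An elementary proof of the bilinear Rubio de Francia inequality for rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Vitturi proved an $\ell^r$ inequality, $r>2$, for sharp bilinear Fourier projections onto disjoint dyadic rectangles. Their proof combines a bilinear time-frequency analysis with the Carleson–Hunt theorem and the variational Carleson theorem. We give a short proof that uses none of these. A comparison of areas bounds the bilinear operator pointwise by a product of two sublinear operators, and a counting argument bounds each factor. The only results quoted in the proof are the classical theorems of Plancherel, Hardy–Littlewood, M. Riesz and Marcinkiewicz.

## 1. Introduction

Write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$ and $m(D)f=(m\widehat f\,)^\vee$, and let $\pi_I=\mathbf 1_I(D)$. A dyadic interval is an interval $[k2^j,(k+1)2^j)$ with $j,k\in\mathbb Z$. The bilinear projection onto a rectangle factors:
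$$\iint_{I\times J}\widehat f(\xi)\,\widehat g(\eta)\,e^{2\pi i(\xi+\eta)x}\,d\xi\, d\eta=\pi_If(x)\,\pi_Jg(x).$$
Fix $2<r<\infty$ and let $r'=r/(r-1)$. For a family $\mathscr R$ of rectangles put
$$T_{\mathscr R}(f,g)=\Big(\sum_{I\times J\in\mathscr R}|\pi_If\cdot\pi_Jg|^r\Big)^{1/r}.$$

**Theorem 1** (Bernicot–Vitturi [BV2, Theorem 1.4]). *Let $r'<p,q<r$ and $1/s=1/p+1/q$. For every family $\mathscr R$ of pairwise disjoint rectangles with dyadic sides,*
$$\|T_{\mathscr R}(f,g)\|_s\le C_{p,q,r}\|f\|_p\|g\|_q .$$

The further condition $r'/2<s<r/2$ stated in [BV2] is automatic.

### Previous work

The linear inequality for disjoint intervals is due to Rubio de Francia [R]. Benea and Bernicot [BB] proved a bilinear version for smooth projections onto squares. Bernicot and Vitturi treated sharp projections onto dyadic squares in [BV1] and onto dyadic rectangles in [BV2]. See [Be] for a recent account. I know of no proof of Theorem 1 other than the one in [BV2].

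That proof splits the rectangles by eccentricity and discretizes to shifted trilinear forms with two kinds of tiles. It then uses columns, sizes, energies, stopping-time decompositions, shifted maximal functions and vector-valued multilinear interpolation. It also quotes two deep results: the Carleson–Hunt theorem, and the variational Carleson theorem of Oberlin, Seeger, Tao, Thiele and Wright [OSTTW].

### What is new

For a finite family $\mathcal F$ of intervals $[a,b)$ define the sublinear operator
$$W_{\mathcal F}f(x)=\max_{\mathcal I}\Big(\sum_{I\in\mathcal I}|\pi_If(x)|^r\Big)^{1/r},$$
where $\mathcal I$ runs over the subfamilies of $\mathcal F$ consisting of pairwise disjoint intervals. We prove two statements.

**Lemma 2.** *If the rectangles of $\mathscr R$ are pairwise disjoint and have their sides in $\mathcal F$, then pointwise*
$$T_{\mathscr R}(f,g)\le W_{\mathcal F}f\cdot W_{\mathcal F}g .$$

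**Proposition 3.** *If $\mathcal F$ consists of dyadic intervals and $r'<p<r$, then $\|W_{\mathcal F}f\|_p\le C_{p,r}\|f\|_p$.*

Theorem 1 follows by Hölder's inequality when $\mathscr R$ is finite, and by monotone convergence in general.

Lemma 2 replaces the whole bilinear analysis of [BV2]. The statement of Proposition 3 is a special case of [OSTTW]. What is new there is a direct proof, which makes Theorem 1 independent of Carleson's theorem. As a by-product, Section 5 extends Theorem 1 to non-dyadic rectangles and all $r'<p,q<\infty$. Only that extension uses [OSTTW].

Several of the ideas have precedents. The monotone function in the proof of Lemma 2 is the usual reparametrization of a path by its $r$-variation, and products of such "controls" are familiar in rough path theory [FV, Chapter 5]. Bounding variations by counting jumps is a standard method; see [Bo]. The comparison of the levels $\lambda$ and $2\lambda$ is in the spirit of good-$\lambda$ inequalities [BG]. Step 4 of Section 4 is a version of the $TT^*$ argument for disjoint tiles; compare [LT]. Packing estimates for smooth single tiles are also central in [DP], where they feed into a decomposition into trees.

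### Tools

Let $M$ be the uncentered Hardy–Littlewood maximal operator and $M_th=(M|h|^t)^{1/t}$. Besides Plancherel's theorem we use the following textbook facts (see [SW]).

* *Hardy–Littlewood.* $M$ is of weak type $(1,1)$ and is bounded on $L^t$ for $t>1$. For $\rho_\delta(z)=\delta(1+\delta|z|)^{-2}$ we have $\rho_\delta*|h|\le CMh$.
* *M. Riesz.* For $1<t<\infty$, the operators $\pi_I$ are bounded on $L^t$, uniformly over all intervals and half-lines $I$.
* *Marcinkiewicz interpolation, in the restricted form of Stein and Weiss.* Let $1<p_0<p<p_1<\infty$. Suppose that a sublinear operator $U$ satisfies $|\{|Uf|>\alpha\}|\le C_0\alpha^{-p_i}|X|$ for $i=0,1$, all $\alpha>0$, all sets $X$ of finite measure and all $|f|\le\mathbf 1_X$. Then $\|Uf\|_p\le C(C_0,p_0,p_1,p)\|f\|_p$ for integrable simple functions $f$.

The constants implied by $\lesssim$ depend only on the exponents.

## 2. Proof of Lemma 2

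Fix $x$. Let $u(\xi)$ be the maximum of $\sum_{I\in\mathcal I}|\pi_If(x)|^r$ over the pairwise disjoint subfamilies $\mathcal I\subseteq\mathcal F$ whose intervals lie in $(-\infty,\xi)$. Then $u$ is nondecreasing and $0\le u\le W_{\mathcal F}f(x)^r$. An interval $[a,b)\in\mathcal F$ can be added to any such family lying in $(-\infty,a)$, so
$$u(b)-u(a)\ge|\pi_{[a,b)}f(x)|^r .$$
Define $v$ in the same way from $g$.

Send each rectangle $I\times J=[a,b)\times[c,d)$ of $\mathscr R$ to
$$[u(a),u(b))\times[v(c),v(d)).$$
The new rectangle has area at least $|\pi_If(x)\,\pi_Jg(x)|^r$ and lies in $[0,W_{\mathcal F}f(x)^r]\times[0,W_{\mathcal F}g(x)^r]$. Two disjoint rectangles have disjoint sides in at least one coordinate. Since $u$ and $v$ are monotone, the new rectangles are therefore pairwise disjoint. Adding their areas proves the lemma. ∎

## 3. Reduction of Proposition 3 to a counting lemma

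After a dilation by a power of $2$, we may assume that $\mathcal F$ is contained in the set $\mathcal D$ of dyadic intervals of length at most $1$.

Let $\Lambda_{a,\delta}(\xi)=\max(0,1-|\xi-a|/\delta)$. Its inverse Fourier transform is a modulated Fejér kernel, which is bounded in modulus by $C\rho_\delta$. Hence
$$|\Lambda_{a,\delta}(D)h(y)|\lesssim(\rho_\delta*|h|)(x)\lesssim Mh(x)\qquad\text{if }|x-y|\le1/\delta. \tag{1}$$
For $I=[a,b)$ we write $\mathbf 1_I=L_I+R_I$, where
$$L_I=\Lambda_{a,|I|}\mathbf 1_{[a,\infty)}=\Lambda_{a,|I|}\mathbf 1_I,\qquad R_I=\Lambda_{b,|I|}\mathbf 1_{(-\infty,b)}=\Lambda_{b,|I|}\mathbf 1_I. \tag{2}$$
Thus $L_I$ jumps only at the left endpoint of $I$, and $R_I$ only at the right endpoint.

### Heavy intervals

Fix a nonzero $f\in L^1\cap L^\infty$, an exponent $1<t<\infty$ and a number $\sigma>0$. Put
$$\Gamma=\{M_tf\le\sigma\}.$$
For $\delta\in2^{\mathbb Z}$, let $Q_\delta(x)$ be the dyadic interval of length $1/\delta$ that contains $x$. For $I\in\mathcal D$ put
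$$c_I(x)=\sup_{y\in\Gamma\cap Q_{|I|}(x)}\max\big(|L_I(D)f(y)|,\ |R_I(D)f(y)|\big),$$
with $\sup\emptyset=0$.

Call $I\in\mathcal D$ **$\lambda$-heavy at $x$** if $c_J(x)>\lambda$ for some dyadic $J\subseteq I$, and **$\lambda$-light at $x$** otherwise. Since $Q_{|J|}(x)\supseteq Q_\delta(x)$ when $|J|\le\delta$, we have the following property.

> **(Q)** For $|I|\le\delta$, whether $I$ is $\lambda$-heavy at $x$ depends only on $Q_\delta(x)$.

Since $c_I\le|I|\,\|f\|_1$, all sufficiently short intervals are $\lambda$-light. So every $\lambda$-heavy interval contains a minimal one, and the minimal ones are pairwise disjoint. Let $N_\lambda(x)$ be the number of minimal $\lambda$-heavy intervals at $x$. It is also the largest number of pairwise disjoint $\lambda$-heavy intervals at $x$. Put
$$n(\lambda)=\int_{\mathbb R}N_\lambda(x)\,dx .$$
This is a nonincreasing function of $\lambda$.

We first record a crude bound. By (1) and (2), $c_I\lesssim M(\pi_If)$. Plancherel's theorem then gives $\sum_{|I|=\delta}\|c_I\|_2^2\lesssim\|f\|_2^2$ for each length $\delta$. The inequality $c_I>\lambda$ forces $\lambda/\|f\|_1<|I|\le1$, which allows at most $\|f\|_1/\lambda$ lengths. Therefore
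$$n(\lambda)\le\sum_{I\in\mathcal D}|\{c_I>\lambda\}|\lesssim\lambda^{-3}\|f\|_1\|f\|_2^2. \tag{3}$$
In particular, there are only finitely many pairs $(I,Q_{|I|}(x))$ with $c_I(x)>\lambda$, because each contributes at least $1$ to this sum.

**Lemma 4.** *There is a constant $C=C(t)$ such that, for all $\lambda>0$,*
$$\text{(a)}\quad\lambda\,n(2\lambda)\le C\|f\|_2\,n(\lambda)^{1/2},\qquad\qquad\text{(b)}\quad\lambda\,n(2\lambda)\le C\sigma\,n(\lambda).$$

We prove this in Section 4.

### Proof of Proposition 3

Put $\beta(\lambda)=\lambda^2n(\lambda)/(4C\|f\|_2)^2$. Part (a) says that $\beta(2\lambda)\le\beta(\lambda)^{1/2}$. By (3), $\beta(\lambda)\le K/\lambda$ for some finite $K=K(f)$. Hence
$$\beta(\lambda)\le\beta(2^{-k}\lambda)^{2^{-k}}\le(2^kK/\lambda)^{2^{-k}}\longrightarrow1\qquad(k\to\infty).$$
So $n(\lambda)\lesssim\lambda^{-2}\|f\|_2^2$ for all $\lambda>0$.

Part (b) gives $n(2\lambda)\le2^{-r-1}n(\lambda)$ for $\lambda\ge\lambda_0:=2^{r+1}C\sigma$. Since $r>2$, it follows that
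$$\int_0^\infty\lambda^{r-1}n(\lambda)\,d\lambda\lesssim\|f\|_2^2\int_0^{\lambda_0}\lambda^{r-3}\,d\lambda+\sum_{k\ge0}2^{-k}\lambda_0^r\,n(\lambda_0)\lesssim\sigma^{r-2}\|f\|_2^2 .$$

If $x\in\Gamma$, then $|\pi_If(x)|\le2c_I(x)$. So a pairwise disjoint subfamily of $\mathcal F$ has at most $N_\lambda(x)$ members with $|\pi_If(x)|>2\lambda$. The layer-cake formula gives
$$\int_\Gamma(W_{\mathcal F}f)^r\le r2^r\int_0^\infty\lambda^{r-1}n(\lambda)\,d\lambda\lesssim\sigma^{r-2}\|f\|_2^2. \tag{4}$$

Now let $|f|\le\mathbf 1_X$ with $|X|<\infty$, and let $\alpha>0$. Apply the weak type $(1,1)$ bound for $M$ to the complement of $\Gamma$, and (4) on $\Gamma$. This gives
$$|\{W_{\mathcal F}f>\alpha\}|\lesssim\big(\sigma^{-t}+\alpha^{-r}\sigma^{r-2}\big)|X| .$$
Given $r'<p<r$, choose
$$t=\frac{p(r-2)}{r-p},\qquad\sigma=\alpha^{p/t}.$$
The condition $r'<p<r$ says exactly that $1<t<\infty$. Both terms in the parentheses equal $\alpha^{-p}$. Thus $W_{\mathcal F}$ is of restricted weak type $(p,p)$ for every $p\in(r',r)$, uniformly in $\mathcal F$.

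Interpolation gives the strong bound in the same open range for simple functions. It extends to $L^p$ by density, since $\mathcal F$ is finite and each $\pi_I$ is bounded on $L^p$. ∎

## 4. Proof of Lemma 4

The obstacle is the jump of $L_I$, which makes its kernel decay only like $1/|z|$. We remove the jump, at a cost of $\lambda$, by using a light interval next to it. The kernel becomes integrable but may become wider. It widens only when there are heavy intervals on both sides of the jump, and at most $N_\lambda(x)$ points have that property.

Fix $\lambda$. From now on, "heavy" and "light" mean $\lambda$-heavy and $\lambda$-light.

A minimal $2\lambda$-heavy interval $I$ at $x$ satisfies $c_I(x)>2\lambda$. Say that it is of *left type* if
$$|L_I(D)f(y)|>2\lambda\quad\text{for some }y\in\Gamma\cap Q_{|I|}(x), \tag{5}$$
and of *right type* if the same holds for $R_I$. It is of at least one of the two types.

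For a dyadic rational $a$, let $E_a$ be the set of $x$ at which some minimal $2\lambda$-heavy interval of left type has left endpoint $a$. Replacing $f$ by $\bar f$ reflects the frequency axis. This exchanges the two types and preserves $\Gamma$ and $n$. We may therefore assume that
$$\tfrac12\,n(2\lambda)\le\sum_a|E_a|\le n(2\lambda). \tag{6}$$

For $x\in E_a$, let $I=I(a,x)$ be the unique such interval. Choose $y=y(a,x)$ as in (5), depending only on $I$ and $Q_{|I|}(x)$. By (Q), we have $Q_{|I|}(x)\subseteq E_a$, and all the objects attached to $(a,x)$ below are constant for $x$ in this interval. By the remark after (3), only finitely many $E_a$ are nonempty, and each is a finite union of such intervals.

### Step 1. Removing the jump

Let $x\in E_a$. Let $\delta=\delta(a,x)$ be the largest $\delta\in2^{\mathbb Z}$ with $\delta\le|I|$ such that at least one of the dyadic intervals
$$I^+=[a,a+\delta),\qquad I^-=[a-\delta,a)$$
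is light at $x$. It exists because short intervals are light. Define
$$m_{a,x}=\begin{cases}L_I-L_{I^+}&\text{if }I^+\text{ is light at }x,\\ L_I+R_{I^-}&\text{otherwise.}\end{cases}$$
In both cases the correction term comes from a light interval of length $\delta$. Since $y\in\Gamma\cap Q_\delta(x)$, it changes $L_I(D)f(y)$ by at most $\lambda$. By (5),
$$|m_{a,x}(D)f(y)|>\lambda. \tag{7}$$

The function $m_{a,x}$ is continuous and takes values in $[0,1]$. Its graph is a triangle with slopes at most $1/\delta$ in absolute value. Its second derivative is therefore a measure of total variation at most $4/\delta$, and so
$$|m_{a,x}^\vee(z)|\le\frac1{\delta z^2}. \tag{8}$$

We also claim that
$$\text{for all }x\text{ and }\xi,\text{ at most two }a\text{ satisfy }x\in E_a\text{ and }m_{a,x}(\xi)\ne0. \tag{9}$$
Indeed, let $a_1<\dots<a_k$ be the points $a$ with $x\in E_a$, and put $a_0=-\infty$, $a_{k+1}=\infty$. The intervals $I(a_j,x)$ are heavy and pairwise disjoint, so $I(a_j,x)\subseteq[a_j,a_{j+1})$. A light interval $[a_j-\delta,a_j)$ cannot contain the heavy interval $I(a_{j-1},x)$, so it lies to the right of $a_{j-1}$. Hence $m_{a_j,x}$ vanishes outside $(a_{j-1},a_{j+1})$, which proves (9).

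### Step 2. Counting the widened intervals

Let
$$G_a=\bigcup_{x\in E_a}Q_{\delta(a,x)}(x)\ \supseteq\ E_a,$$
and let $\mathcal Q_a$ be the set of maximal intervals in this finite union. They partition $G_a$, and each of them meets $\Gamma$. We claim that
$$\sum_a|G_a|\le4\,n(\lambda). \tag{10}$$

Let $B_a$ be the set of $x$ at which $a$ is both the left endpoint of a heavy interval and the right endpoint of a heavy interval.

Suppose that $x\in B_a\cap B_{a'}$ with $a<a'$. Take a heavy interval with left endpoint $a$ and a heavy interval with right endpoint $a'$. One of them lies in $[a,a')$, for otherwise these two dyadic intervals would overlap without being nested. So if $x$ lies in $B_{a_1},\dots,B_{a_k}$ with $a_1<\dots<a_k$, then each of $[a_1,a_2),\dots,[a_{k-1},a_k),[a_k,\infty)$ contains a heavy interval. Thus $k\le N_\lambda(x)$, and integration gives
$$\sum_a|B_a|\le n(\lambda).$$

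Now take $Q\in\mathcal Q_a$ and write $Q=Q_\delta(x)$ with $x\in E_a$ and $\delta=\delta(a,x)$. If $\delta=|I|$, then $Q\subseteq E_a$. If $\delta<|I|$, the maximality of $\delta$ shows that $[a,a+2\delta)$ and $[a-2\delta,a)$ are both heavy at $x$. By (Q), the half $Q_{2\delta}(x)$ of $Q$ then lies in $B_a$. Hence $|G_a|\le2|E_a|+2|B_a|$. Summing in $a$ and using (6) proves (10).

### Step 3. Estimates for one endpoint, and proof of (b)

Choose $\varepsilon=\varepsilon(a,x)$ of modulus $1$ so that $\varepsilon\,m_{a,x}(D)f(y)>0$. Define
$$\varphi_a(z)=\int_{E_a}\overline{\varepsilon(a,x)}\;m_{a,x}^\vee\big(z-y(a,x)\big)\,dx .$$
This is a finite linear combination of translated kernels, so it lies in $L^1\cap L^2$. Since $m_{a,x}$ is real,
$$\langle h,\varphi_a\rangle=\int_{E_a}\varepsilon(a,x)\;m_{a,x}(D)h\big(y(a,x)\big)\,dx \tag{11}$$
for $h$ in $L^2$ or $L^\infty$, where $m_{a,x}(D)h=m_{a,x}^\vee*h$. By (6) and (7),
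$$\lambda\,n(2\lambda)\le2\sum_a\langle f,\varphi_a\rangle. \tag{12}$$

We have $|x-y|\le1/|I|\le1/\delta$. So (1) and (2) give, for $h\in L^2$ and $x\in E_a$,
$$|m_{a,x}(D)h(y)|\lesssim A_ah(x):=M(\pi_{[a,\infty)}h)(x)+M(\pi_{(-\infty,a)}h)(x).$$
The operator $A_a$ is bounded on $L^2$ and on $L^t$, uniformly in $a$. By (11) and the Cauchy–Schwarz inequality, $|\langle h,\varphi_a\rangle|\lesssim|E_a|^{1/2}\|h\|_2$. Hence
$$\|\varphi_a\|_2^2\lesssim|E_a|\le|G_a|. \tag{13}$$

Next let $h$ be bounded and suppose that $M_th\le\tau$ on $\Gamma$. Let $Q\in\mathcal Q_a$ and $x\in E_a\cap Q$. Then $Q_\delta(x)\subseteq Q$, so $1/\delta\le|Q|$ and $y\in\Gamma\cap Q$. Let $3Q$ be the concentric interval of triple length. Splitting $h$ along $3Q$ and using (8), we get
$$|m_{a,x}(D)h(y)|\lesssim A_a(h\mathbf 1_{3Q})(x)+\int_{|z-y|\ge|Q|}\frac{|Q|\,|h(z)|}{|z-y|^2}\,dz .$$
The last integral is $\lesssim Mh(y)\le\tau$. Since $Q$ meets $\Gamma$, Hölder's inequality gives
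$$\int_QA_a(h\mathbf 1_{3Q})\lesssim|Q|^{1-1/t}\|h\mathbf 1_{3Q}\|_t\lesssim\tau|Q| .$$
Inserting these bounds in (11) and summing over $Q\in\mathcal Q_a$ yields
$$|\langle h,\varphi_a\rangle|\lesssim\tau|G_a|. \tag{14}$$

Take $h=f$ and $\tau=\sigma$. Then (12), (14) and (10) prove (b). Taking instead an arbitrary $|h|\le1$ and $\tau=1$ gives
$$\|\varphi_a\|_1\lesssim|G_a|. \tag{15}$$

### Step 4. Orthogonality, and proof of (a)

By (12), (10) and the Cauchy–Schwarz inequality, it suffices to show that
$$\Big\|\sum_a\varphi_a\Big\|_2^2\lesssim\sum_a|G_a|. \tag{16}$$

For $a=k2^j$ with $k$ odd, let $\omega_a=[(k-1)2^j,(k+1)2^j)$ be the dyadic interval with midpoint $a$. Let $\omega_0=\mathbb R$. Every dyadic interval with endpoint $a$ lies in $\omega_a$, so $\widehat{\varphi_a}$ vanishes outside $\omega_a$. Hence, for $a\ne a'$, the functions $\varphi_a$ and $\varphi_{a'}$ are orthogonal unless one of $\omega_a,\omega_{a'}$ strictly contains the other.

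Give each dyadic rational $k2^j$ the colour $(-1)^jk \bmod 3$. This does not depend on the representation, because $2\equiv-1\pmod 3$. Neither endpoint of $\omega_a$ has the colour of $a$. By the triangle inequality, it suffices to prove (16) with all points restricted to one colour.

Fix $a$, and let $a'$ have the same colour and satisfy $\omega_a\subsetneq\omega_{a'}$. Then $\omega_a$ lies on one side of $a'$, and $a'$ is not one of its endpoints. So a dyadic interval with endpoint $a'$ cannot lie inside $\omega_a$. It either contains $\omega_a$ or misses it. Consequently, for every $x\in E_{a'}$, the function $m_{a',x}$ is *affine on $\omega_a$*.

Suppose that $m_{a',x}$ is not identically zero on $\omega_a$. This has three consequences.

* Being affine and nonnegative there, $m_{a',x}$ is nonzero at the midpoint $a$. By (9), for each $x$ this happens for at most two values of $a'$.
* One of the two intervals defining $m_{a',x}$ contains $\omega_a$. So $|I(a',x)|\ge|\omega_a|$, and hence $|x-y(a',x)|\le1/|\omega_a|$.
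* On $\omega_a$, the function $m_{a',x}$ is a linear combination, with coefficients in $[0,1]$, of the two functions $\Lambda_{e,|\omega_a|}$, where $e$ is an endpoint of $\omega_a$.

Since $\widehat{\varphi_a}$ vanishes outside $\omega_a$, the last two points and (1) give
$$\big|m_{a',x}(D)\varphi_a\big(y(a',x)\big)\big|\lesssim(\rho_{|\omega_a|}*|\varphi_a|)(x).$$
If $m_{a',x}$ vanishes on $\omega_a$, the left side is zero. Now apply (11) to $\varphi_{a'}$ with $h=\varphi_a$, and use the first point and (15):
$$\sum_{a':\ \omega_{a'}\supsetneq\omega_a}|\langle\varphi_a,\varphi_{a'}\rangle|\lesssim\int_{\mathbb R}\rho_{|\omega_a|}*|\varphi_a|\lesssim\|\varphi_a\|_1\lesssim|G_a| .$$
This bounds the off-diagonal terms in the expansion of $\|\sum_a\varphi_a\|_2^2$, and (13) bounds the diagonal terms. So (16) holds.

This proves Lemma 4, and with it Proposition 3 and Theorem 1. ∎

## 5. A by-product: arbitrary rectangles

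This section is not needed for Theorem 1. The variational Carleson theorem [OSTTW, Theorem 1.2] states that, for $r>2$ and $r'<p<\infty$, the operator
$$V_rf(x)=\sup_K\ \sup_{\xi_0<\dots<\xi_K}\Big(\sum_{k=1}^K|\pi_{[\xi_{k-1},\xi_k)}f(x)|^r\Big)^{1/r}$$
is bounded on $L^p(\mathbb R)$. If one quotes this theorem, as [BV2] does, then Lemma 2 alone gives a stronger result than Theorem 1.

**Corollary 5.** *Let $r>2$, $r'<p,q<\infty$ and $1/s=1/p+1/q$. For every family $\mathscr R$ of pairwise disjoint rectangles $[a,b)\times[c,d)$, dyadic or not,*
$$\|T_{\mathscr R}(f,g)\|_s\le C_{p,q,r}\|f\|_p\|g\|_q .$$

*Proof.* Lemma 2 does not require dyadic sides, and $W_{\mathcal F}f\le V_rf$ for every finite $\mathcal F$. Hence $T_{\mathscr R}(f,g)\le V_rf\cdot V_rg$, and Hölder's inequality finishes the proof. ∎
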